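\documentclass{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\calO{\mathcal{O}}
\def\calX{\mathcal{X}}
\def\frakM{\mathfrak{M}}
\def\frakN{\mathfrak{N}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\JH{\mathrm{JH}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\Ind{\mathrm{Ind}}
\def\Iw{\mathrm{Iw}}
\def\St{\mathrm{St}}
\def\val{\mathrm{val}}
\def\ch{\mathrm{ch}\,}
\def\sep{\mathrm{sep}}

\title{Reductions of semi-stable representations over a ramified field:\\
the irreducible components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

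\bigskip
\noindent\hrulefill
\bigskip

Fix an integer $n\geq 2$, a prime $p>n$ and a finite extension $K$ of $\Q_p$,
with residue field $k$ of cardinality $p^f$, ramification index $e$ and absolute
Galois group $G_K$. Given a regular Hodge type $\mu$, which representations
$G_K\to\GL_n(\bar\F_p)$ are reductions of semi-stable representations of type
$\mu$? For Hodge--Tate weights in $[0,p-2]$, Caruso \cite{caruso} showed that
these reductions belong to an abelian category of Breuil modules, however large
$e$ is. That description does not single out the objects coming from a given
type. Emerton and Gee \cite{eg} later gave the question a finite form. The
$n$-dimensional mod $p$ representations are the points of an algebraic stack
whose irreducible components $\calX^F$ are indexed by the Serre weights $F$, that
is, by the irreducible $\bar\F_p$-representations of $\GL_n(k)$. Those having a
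semi-stable lift of type $\mu$ form a union $\calX^\mu$ of components. The
problem is to say which ones.

\medskip

This is the set-theoretic content of the Breuil--M\'ezard conjecture for the
trivial inertial type, made explicit. It has been much studied for $n=2$ (see
\cite{cegs} and \cite[\S 8]{eg}). In any dimension, Le, Le Hung, Levin and Morra
\cite{llhlm} solve the analogous problem for $K$ unramified and sufficiently
generic tame types, which excludes the trivial one. There are also results on
crystalline representations of small weight \cite{bartlett} and in dimension
three \cite{blhl}. For $K$ unramified, Bhatt, Gee and Kisin \cite{bgk} constrain
the semisimplified reduction of a crystalline representation of any weight. When
$e$ is large, however, the bound $er$ on the tame inertia weights says nothing,
and one has to look at extension classes.

The aim of this article is to treat the case where $K$ is \emph{ramified}. Put
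$\rho=(n-1,\dots,1,0)$. For each embedding $\kappa_j$ of $k$ (with
$j\in\Z/f\Z$), let $\nu_j$ be the sum of the $\mu_\sigma-\rho$ over the
embeddings $\sigma$ of $K$ above $\kappa_j$. Let $(\eta_j)$ be the highest weight
of $F$. We prove that $\calX^F\subset\calX^\mu$ forces the system
\[
\xi_j+(\eta_j+\rho-p\,\xi_{j-1})^+\ \leq\ \nu_j+\rho\qquad(j\in\Z/f\Z)
\]
to have a solution with $\xi_j\in\Z^n$. Here $x^+$ is the decreasing
rearrangement of $x$ and $\leq$ is the dominance order. This holds for every
$e\geq 2$, every regular $\mu$ and every $F$. Note that $e$ does not appear in
the system.

We then show that the condition is also sufficient in two situations, where it
amounts to saying that $F$ is a Jordan--H\"older factor of the reduction of the
Iwahori type of weight $\mu$. In the first, $\mu$ is arbitrary and $F$ is generic
at one embedding. In the second, $F$ is arbitrary, every $\nu_j$ has width at
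most $p-n$, and one $\nu_j$ has gaps at least $2n$. In the second situation
$\calX^\mu$ is completely determined, so that we obtain a lifting criterion for
all mod $p$ representations, semisimple or not, with no upper bound on $e$. These
statements are Theorem \ref{theo:main} and Corollary \ref{cor:criterion}. We do
not prove sufficiency for all pairs $(F,\mu)$, and we do not treat $e=1$.

\medskip

The first section is pure representation theory. It compares the system above
with Jordan--H\"older factors, by way of projective modules for Frobenius kernels.

The second section states the main theorem and proves the necessity of the
inequalities. We construct a point of $\calX^F$ whose $\varphi$-module contains a
lattice on which $G_K$ acts, to first order, through a bidiagonal matrix with a
cyclic vector. The Frobenius pullback of the Breuil--Kisin module of \emph{any}
semi-stable lift is then transverse to a fixed flag, and the inequalities follow
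from estimates on minors. Reading the Galois action on a Breuil--Kisin module as
a differential operator is an idea found in \cite{gls}, \cite{bartlett} and
\cite{llhlm}. What we add is the transversality argument, which requires no bound
on the height of the module.

The third section constructs semi-stable lifts by a standard argument with
automorphic forms. The last one gives the lifting criterion and an example, and
says what is left open.

\section{A system of inequalities}
\label{sec:rep}

\subsection{Definitions}
\label{subsec:def}

Let $G=\GL_n$, let $B$ be its upper triangular subgroup and let $W=S_n$. We
identify weights with $\Z^n$ and roots with coroots. For $x\in\Z^n$, let $x^+$ be
the dominant element of $Wx$ and let $h(x)=\max x_i-\min x_i$ be the
\emph{width} of $x$. The \emph{gaps} of $x$ are the $x_i-x_{i+1}$, and
$\Sigma_d(x)$ is the sum of the last $d$ coordinates of $x$. We write $x\leq y$
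if $y-x$ is a sum of positive roots. Equivalently, $\Sigma_d(x)\geq\Sigma_d(y)$
for all $d$, with equality for $d=n$. For $x$ dominant, $H^0(x)$ is the dual Weyl
module and $L(x)$ is its simple socle. The weights of $H^0(x)$ are the $y$ with
$y^+\leq x$.

Number the embeddings $\kappa_j:k\to\bar\F_p$ so that $\kappa_{j-1}=\kappa_j^p$.
Given $G$-modules $M_j$, we let $G(k)$ act on $\bigotimes_jM_j$ through the
$\kappa_j$. A Serre weight is $F=\bigotimes_jL(\eta_j)$, where the $\eta_j$ are
restricted, that is, have gaps in $[0,p-1]$. We always put
\[
a_j=\eta_j+\rho,\qquad\beta_j=p\rho-a_j.
\]
Thus $\beta_j$ is dominant and $h(\beta_j)\leq(p-1)(n-1)$.

For a family $\nu=(\nu_j)$ of dominant weights, set
\[
I(\nu)=\Ind_{B(k)}^{G(k)}1\otimes\bigotimes_jH^0(\nu_j),
\]
and let $\JH(\nu)$ be the set of its Jordan--H\"older factors. The
representation $I(\nu)$ is filtered by the principal series attached to the
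weights of $\bigotimes_j H^0(\nu_j)$. So $\JH(\nu)$ depends only on this set of
weights, and grows with it.

\begin{deftn}
The Serre weight $F$ is \emph{bounded by $\nu$} if there exist $\xi_j\in\Z^n$
such that, for all $j$,
\begin{equation}
\label{eq:system}
\xi_j+(a_j-p\xi_{j-1})^+\leq\nu_j+\rho.
\end{equation}
It is \emph{generic at $j$} if $\langle a_j,\alpha\rangle$ is at distance at
least $n$ from $p\Z$ for every root $\alpha$.
\end{deftn}

These conditions do not depend on the choice of $(\eta_j)$. Weights generic at
$j$ exist only if $p\geq n^2$.

\begin{lemma}
\label{lem:gamma}
If $F$ is bounded by $\nu$, there exist dominant weights $\gamma_j$ such that, for
all $j$,
\begin{equation}
\label{eq:weak}
(p\gamma_{j-1}-\beta_j)^+\leq\nu_j+\gamma_j^+.
\end{equation}
If $h(\nu_j)<p-1$ for all $j$, then $h(\gamma_j)\leq n-1$ for all $j$.
\end{lemma}

\begin{proof}
The weights $\gamma_j=\rho-\xi_j$ satisfy \eqref{eq:weak}. Since $\beta_j$ is
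dominant, rearranging gives
$(p\gamma_{j-1}^+-\beta_j)^+\leq(p\gamma_{j-1}-\beta_j)^+$. We may therefore
replace each $\gamma_j$ by $\gamma_j^+$. Taking widths in \eqref{eq:weak}, we get
$p\,h(\gamma_{j-1})\leq(p-1)(n-1)+h(\nu_j)+h(\gamma_j)$. The last assertion
follows by choosing $j$ with $h(\gamma_{j-1})$ maximal.
\end{proof}

\subsection{Projective modules}
\label{subsec:proj}

In this subsection we assume $p\geq 2n-2$. We use the following facts, for which
we refer to \cite[II.11]{jantzen} and \cite[Ch.~10]{humphreys}. Let $T$ be the
diagonal torus and $G_1$ the Frobenius kernel. The injective hull of $L(\eta_j)$
as a $G_1T$-module extends to a $G$-module $Q_j$. One has
\[
\ch Q_j=q_j\cdot\ch L((p-1)\rho),
\]
where $q_j$ is $W$-invariant with non-negative coefficients. The weight
$-\beta_j$ occurs in $q_j$, and all the weights of $q_j$ lie in the convex hull
of $-W\beta_j$. Finally $Q(F)=\bigotimes_jQ_j$ is a projective $G(k)$-module,
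which has the projective cover of $F$ as a direct summand.

Let $\Lambda_j$ be the set of opposites of the weights of $q_j$. The next lemma is
a weak form of the description of this set due to Ye and to Doty and Sullivan
\cite{ds}.

\begin{lemma}
\label{lem:sat}
Let $\beta\in\Lambda_j$ and let $\alpha$ be a root with
$\langle\beta,\alpha\rangle\geq p$. Then $\beta-p\alpha\in\Lambda_j$.
\end{lemma}

\begin{proof}
It is equivalent to prove this for the weights of $q_j$. By $W$-invariance we may
assume that $\alpha$ is simple. Let $HN$ be the corresponding minimal parabolic
subgroup, with Levi factor $H$. Then $M=Q_j^{N_1}$ is an $H$-module which is
injective over $H_1T$. Its character is $q_j\cdot\ch L_H((p-1)\rho)$.

The $H_1$-socle of $M$ has the form
$\bigoplus_iL_H(\lambda_i)\otimes M_i^{(1)}$, where the $\lambda_i$ are
restricted for $H$ and $M_i^{(1)}$ is the Frobenius twist of an $H$-module $M_i$.
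The injective hulls in semisimple rank one are known, and they give
$q_j=\sum_ic_i\cdot\ch M_i^{(1)}$, where $c_i$ is a sum of one or two weights
$\vartheta$ with $|\langle\vartheta,\alpha\rangle|\leq p-1$.

The weights of $q_j$ have width at most $(p-1)(n-1)$. Hence the weights $x$ of
$M_i$ satisfy $|\langle x,\alpha\rangle|<n<p$. The composition factors of $M_i$
are thus restricted, and their weights form unbroken $\alpha$-strings. If
$\langle\vartheta+px,\alpha\rangle\geq p$, then $\langle x,\alpha\rangle\geq1$,
so $x-\alpha$ is a weight of $M_i$.
\end{proof}

\begin{prop}
\label{prop:homQ}
If \eqref{eq:weak} has a solution, then $\Hom_{G(k)}(Q(F),I(\nu))\neq0$.
\end{prop}

\begin{proof}
Consider all families $\gamma_j\in\Z^n$, $\beta'_j\in\Lambda_j$ such that
$x_j=p\gamma_{j-1}-\beta'_j$ satisfies $x_j^+\leq\nu_j+\gamma_j^+$ for all $j$.
Choose one with $\sum_j\|\gamma_j\|^2$ minimal. Since $x_j$ is a weight of
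$H^0(\nu_j)\otimes H^0(\gamma_j^+)$, we can write $x_j=\lambda_j+\delta_j$ with
$\lambda_j^+\leq\nu_j$ and $\delta_j^+\leq\gamma_j^+$.

We claim that $\delta_j\in W\gamma_j$ for all $j$. If this fails for some $j$,
there is a root $\alpha$ with $\langle\gamma_j,\alpha\rangle\geq2$ and
$\delta_j^+\leq(\gamma_j-\alpha)^+$. Replace $\gamma_j$ by $\gamma_j-\alpha$. If
$\langle\beta'_{j+1},\alpha\rangle\geq p$, also replace $\beta'_{j+1}$ by
$\beta'_{j+1}-p\alpha$, as Lemma \ref{lem:sat} allows; then $x_{j+1}$ is
unchanged. Otherwise $\langle x_{j+1},\alpha\rangle>p$, so
$(x_{j+1}-p\alpha)^+\leq x_{j+1}^+$. In both cases all the inequalities still
hold, also when $f=1$. This contradicts minimality and proves the claim.

Now apply an element of $W$ to each equation
$p\gamma_{j-1}-\beta'_j=\lambda_j+\delta_j$, for $j=2,\dots,f$ in turn. We obtain
weights $\vartheta_j$ of $q_j$, weights $\lambda'_j$ of $H^0(\nu_j)$ and
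$\gamma'_0,\dots,\gamma'_f\in\Z^n$ such that
\[
\vartheta_j-\lambda'_j=\gamma'_j-p\gamma'_{j-1}\quad(1\leq j\leq f),
\qquad\gamma'_f=w\gamma'_0
\]
for some $w\in W$. Therefore
$\sum_jp^{f-j}(\vartheta_j-\lambda'_j)=(w-p^f)\gamma'_0$. This character is
trivial on the finite maximal torus $S\subset G(k)$ whose character group is
$\Z^n/(w-p^f)\Z^n$.

Let $q$ and $V$ be the Brauer characters of $G(k)$ defined by $(q_j)$ and by
$\bigotimes_jH^0(\nu_j)$. We have just shown that $\langle q,V\rangle_S>0$. The
character of $Q(F)$ is $\St\cdot q$, where $\St$ is the Steinberg character. The
Deligne--Lusztig character $R_S(1)$ satisfies $\St\cdot R_S(1)=\pm\Ind_S^{G(k)}1$
by \cite[7.3]{dl}. Hence
\[
\langle\St\cdot q,\ R_S(1)\cdot V\rangle_{G(k)}=\pm\langle q,V\rangle_S\neq0.
\]
For $\GL_n$, every irreducible constituent of $R_S(1)$ occurs in
$\Ind_{B(k)}^{G(k)}1$. So $Q(F)$ pairs non-trivially with $\chi\cdot V$ for some
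constituent $\chi$ of this induced representation. As $Q(F)$ is projective, the
proposition follows.
\end{proof}

The following lemma is classical for weights generic at every $j$. We need it
under the assumption made at a single $j$.

\begin{lemma}
\label{lem:PQ}
If $F$ is generic at some $j$, then $Q(F)$ is the projective cover of $F$.
\end{lemma}

\begin{proof}
It is enough to show that $Q(F)$ is indecomposable over $\SL_n(k)$, so we work
with $\SL_n$. Let $F'=\bigotimes_iL(\eta'_i)$ be a Serre weight, and view $F$ and
$F'$ as $p^f$-restricted simple modules. By the formula of Chastkofsky and Jantzen
\cite[Ch.~10]{humphreys}, the multiplicity in $Q(F)$ of the projective cover of
$F'$ is
\[
\sum_\delta\,\big[F'\otimes L(\delta):F\otimes L(\delta)^{(f)}\big],
\]
where $\delta$ runs over the dominant weights. By Steinberg's tensor product
theorem, a non-zero term gives dominant weights $\delta_i$ ($i\in\Z/f\Z$), with
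$\delta_0=\delta$, such that $L(\eta_i+p\delta_{i-1})$ is a composition factor of
$L(\eta'_i)\otimes L(\delta_i)$ for every $i$. Taking widths gives
$p\,h(\delta_{i-1})\leq(p-1)(n-1)+h(\delta_i)$. Hence $h(\delta_i)\leq n-1$ for
all $i$.

Put $\lambda=\eta_j+p\delta_{j-1}$. It is at distance at least $n$ from every wall
for the dot action of the affine Weyl group $W_p$. Write
$\ch L(\eta'_j)=\sum_{w\in W_p}c_w\,\chi(w\cdot\eta'_j)$ in terms of Weyl
characters. Then
\[
\ch\big(L(\eta'_j)\otimes L(\delta_j)\big)
=\sum_\vartheta\sum_wc_w\,\chi\big(w\cdot(\eta'_j+\vartheta)\big),
\]
where $\vartheta$ runs over the weights of $L(\delta_j)$ with multiplicities. If
$\eta'_j+\vartheta\in W_p\cdot\lambda$, then $\eta'_j$ and $\eta'_j+\vartheta$ lie
in the same open alcove, since $h(\vartheta)<n$. So only one weight $\vartheta$
contributes to the linkage class of $\lambda$. By the translation principle
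\cite[II.7.15]{jantzen}, its contribution is a multiple of
$\ch L(\eta'_j+\vartheta)$.

Thus $\lambda$ lies in the alcove of $\eta'_j$. It is therefore restricted, and
$\delta_{j-1}=0$. This forces $\delta_{j-2}=0$, and so on around the cycle. We
conclude that $\delta=0$ and $F'=F$.
\end{proof}

\subsection{Comparison with Jordan--H\"older factors}

To reach the weights that are generic at no embedding, we need a convexity
statement.

\begin{lemma}
\label{lem:convex}
Let $x\leq y$ be dominant weights, and assume that the gaps of $y$ are at least
$2n$. Then $(x-n\rho)^+\leq y-n\rho$.
\end{lemma}

\begin{proof}
Let $s\in\{0,1\}^n$ have $d$ non-zero coordinates. We must bound
$\langle x-n\rho,s\rangle$ by the sum of the first $d$ coordinates of $y-n\rho$.
The least concave majorant of $i\mapsto s_1+\dots+s_i$ cuts $\{1,\dots,n\}$ into
intervals on which it is affine. Write $b\mapsto\bar b$ for averaging over these
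intervals. Then $\bar s$ is decreasing and its partial sums dominate those of
$s$. Abel summation gives
\[
\langle x,s\rangle\leq\langle x,\bar s\rangle\leq\langle y,\bar s\rangle
=\langle\bar y,s\rangle.
\]
On each interval, $\bar y-n\rho$ and $y-n\rho$ have the same sum. The first has
gaps $-n$ there, and the second has gaps at least $n$. So $\bar y-n\rho$ lies in
the convex hull of $W(y-n\rho)$, which gives the bound.
\end{proof}

\begin{theo}
\label{theo:rep}
Let $F$ be bounded by $\nu$. Assume that one of the following holds:
\begin{enumerate}
\item[(H1)] $F$ is generic at some $j$;
\item[(H2)] $h(\nu_j)\leq p-n$ for all $j$, and the gaps of $\nu_j$ are at least
$2n$ for some $j$.
\end{enumerate}
Then $F\in\JH(\nu)$.
\end{theo}

\begin{proof}
Both hypotheses imply $p\geq n^2$, so \S\ref{subsec:proj} applies. Under (H1), the
theorem follows from Lemma \ref{lem:gamma}, Proposition \ref{prop:homQ} and Lemma
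\ref{lem:PQ}. Note that only \eqref{eq:weak} is used there.

Assume (H2), and let $j$ be an index with large gaps. Take $(\gamma_i)$ as in
Lemma \ref{lem:gamma}, so that $h(\gamma_i)\leq n-1$. Write $a_j=p\xi+x$ with
$\xi=\rho-\gamma_{j-1}$. Then $x^+\leq\nu_j+\gamma_j$, whence $h(x)<p$.

Choose $w\in W$ with $x=wx^+$, and put $x'=w(n\rho)$. We break ties so that
$\langle x',\alpha\rangle<0$ for each positive root $\alpha$ orthogonal to $x$.
Put $\eta'_j=p\xi+x'-\rho$. For every root $\alpha$ we have
$n\leq|\langle x',\alpha\rangle|\leq p-n$. Moreover $\langle x',\alpha\rangle$ has
the sign of $\langle x,\alpha\rangle$ whenever the latter is non-zero. Hence
$\eta_j$ lies in the upper closure of the alcove of $\eta'_j$. In particular
$\eta'_j$ is restricted.

Let $F'$ be the Serre weight obtained from $F$ by replacing $\eta_j$ with
$\eta'_j$. It is generic at $j$. Let $\nu'$ be obtained from $\nu$ by replacing
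$\nu_j$ with the dominant weight $\nu'_j=n\rho-\gamma_j$. The same family
$(\gamma_i)$ solves \eqref{eq:weak} for $(F',\nu')$. So $F'\in\JH(\nu')$ by the
first case.

By \cite[II.7.15]{jantzen}, $L(\eta_j)$ is a composition factor of
$L(\eta'_j)\otimes L((x-x')^+)$. By Lemma \ref{lem:convex},
\[
(x-x')^+=(x^+-n\rho)^+\leq\nu_j+\gamma_j-n\rho=\nu_j-\nu'_j.
\]
So every weight of $H^0(\nu'_j)\otimes L((x-x')^+)$ is a weight of $H^0(\nu_j)$.
It follows that $F\in\JH(\nu)$.
\end{proof}

\section{Application to semi-stable representations}
\label{sec:galois}

We normalize Hodge--Tate weights so that the cyclotomic character has weight
$-1$, and we write $\bar\varepsilon$ for its reduction. A regular Hodge type is a
family $\mu=(\mu_\sigma)$ of strictly decreasing elements of $\Z^n$, indexed by
the embeddings $\sigma:K\to\bar\Q_p$. We attach to it the weights
\[
\nu_j=\sum_{\sigma\mid\kappa_j}(\mu_\sigma-\rho).
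\]
Coefficients are taken in the ring of integers $\calO$ of a finite extension of
$\Q_p$, with residue field $\F$. We enlarge it whenever necessary.

\subsection{Background and statement of the theorem}
\label{subsec:background}

\subsubsection*{The components of the moduli stack}

Let $F$ be a Serre weight. Call an index $i<n$ \emph{Steinberg} if
$\eta_{j,i}-\eta_{j,i+1}=p-1$ for all $j$. Joining $i$ to $i+1$ for each such
index divides $\{1,\dots,n\}$ into \emph{blocks}. Let $\omega_j$ be the
fundamental character of inertia attached to $\kappa_j$, so that
$\prod_j\omega_j^e=\bar\varepsilon$ on inertia.

\begin{deftn}
An $\F$-representation $V$ of $G_K$ is \emph{standard of weight $F$} if it has a
filtration $V=V_1\supset\dots\supset V_{n+1}=0$ whose graded pieces are
characters $\chi_i=V_i/V_{i+1}$, such that:
\begin{itemize}
\item $\chi_i=\prod_j\omega_j^{-\eta_{j,i}-e(n-i)}$ on inertia;
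\item each $V_i/V_{i+2}$ is non-split;
\item if $i$ is Steinberg, then $\chi_{i+1}=\bar\varepsilon\chi_i$ and
$V_i/V_{i+2}$ is tr\`es ramifi\'ee;
\item if $i$ and $l$ are in different blocks, then
$\chi_l\chi_i^{-1}\notin\{1,\bar\varepsilon\}$.
\end{itemize}
\end{deftn}

These are the maximally non-split representations of niveau one and weight $F$ of
\cite[\S5.5]{eg} whose unramified twists are general. We use three results of
that book (Theorems 4.8.12, 4.8.14, 5.5.12 and 6.5.1, and Lemma 5.5.4).
\begin{itemize}
\item The irreducible components of the reduced moduli stack are the $\calX^F$.
The standard representations of weight $F$ lying on $\calX^F$ are dense in it.
\item The representations having a semi-stable lift of type $\mu$ are the
$\bar\F_p$-points of a reduced closed substack $\calX^\mu$, which is a union of
irreducible components.
\item A standard representation of weight $F$ has an ordinary crystalline lift
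whose Hodge type is $\eta_j+\rho$ at one embedding above $\kappa_j$ and $\rho$ at
the others. The filtration $(V_i)$ lifts, and the subrepresentations carry the
smallest weights.
\end{itemize}

\begin{lemma}
\label{lem:standard}
Every standard representation of weight $F$ lies on $\calX^F$.
\end{lemma}

\begin{proof}
The characters $(\chi_i)$ vary in an open subset of a torus. The representation
$V_{i+1}$ has socle $\chi_n$ and cosocle $\chi_{i+1}$. By local duality, the
dimensions of $H^0$ and $H^2$ of $\chi_i^{-1}\otimes V_{i+1}$ therefore depend
only on $F$ and $i$. So the groups $\Ext^1(\chi_i,V_{i+1})$ form a vector bundle,
on which the remaining conditions are open. By descending induction on $i$, all
the standard representations of weight $F$ belong to one irreducible family. The
closure of its image contains the component $\calX^F$, hence equals it.
\end{proof}

\begin{theo}
\label{theo:main}
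Assume $p>n$ and $e\geq2$. Let $\mu$ be a regular Hodge type and $F$ a Serre
weight. Consider the assertions:
\begin{enumerate}
\item[(a)] $F\in\JH(\nu)$;
\item[(b)] $\calX^F\subset\calX^\mu$;
\item[(c)] $F$ is bounded by $\nu$.
\end{enumerate}
Then (a) $\Rightarrow$ (b) $\Rightarrow$ (c). Under either of the hypotheses (H1)
and (H2) of Theorem \ref{theo:rep}, the three assertions are equivalent.
\end{theo}

The last sentence follows from the two implications and Theorem \ref{theo:rep}.
We prove (b) $\Rightarrow$ (c) in the rest of this section, and (a)
$\Rightarrow$ (b) in Section \ref{sec:lifts}.

\subsubsection*{Breuil--Kisin modules}

Let $C^\flat$ be the tilt of the completion of $\bar K$. A compatible system of
$p$-power roots of a uniformizer $\pi$ defines an element $u\in C^\flat$. Let
$G_\infty\subset G_K$ be its stabilizer, and normalize the valuation by
$\val(u)=1$. For $g\in G_K$ put $\epsilon_g=g(u)/u$. The extension
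$K(\mu_p,\pi^{1/p})/K(\mu_p)$ is wildly ramified. We can thus fix $\tau$ in the
wild inertia group such that
\[
z=\epsilon_\tau-1\qquad\text{has valuation}\qquad e^*=\frac{ep}{p-1}.
\]
For $x\in\bar k[[u]]$ one has
\begin{equation}
\label{eq:small}
\val(\tau x-x)\geq e^*+1.
\end{equation}

The covariant $\varphi$-module of an $\F$-representation $V$ is
$M(V)=(V\otimes_{\F_p}k((u))^\sep)^{G_\infty}$. It is the direct sum of the
$\F((u))$-spaces $M(V)_j$ on which $k$ acts through $\kappa_j$, and $\varphi$
maps $M(V)_{j-1}$ to $M(V)_j$.

In the same way, $V\otimes_{\F_p}C^\flat$ is a direct sum of $C^\flat$-spaces
indexed by the embeddings of $\F$ in $\bar k$. We number them by
$j\in\Z/[\F:\F_p]\Z$, so that $\varphi$ raises $j$ by one and the $j$-th is
$M(V)_j\otimes_{\F((u))}C^\flat$. Each of them is stable under $\tau$. When $V$
is a character, we give each of them the valuation for which the non-zero vectors
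of $V$ have valuation $0$.

If $V$ is the reduction of a lattice in a semi-stable representation of type
$\mu$, the reduction of the Breuil--Kisin module of that lattice is a lattice
$\frakM=\bigoplus_j\frakM_j$ in $M(V)$. Write $(\varphi^*\frakM)_j$ for the
$\F[[u]]$-span of $\varphi(\frakM_{j-1})$. The following facts hold with no
restriction on the weights.
\begin{enumerate}
\item[(K1)] The $d\times d$ minors of the matrix of
$\varphi:\frakM_{j-1}\to\frakM_j[1/u]$ have valuation at least
$\Sigma_d(\nu_j+e\rho)$, with equality for $d=n$.
\item[(K2)] The formation of $\frakM$ is functorial in the lattice and commutes
with exterior powers.
\item[(K3)] In every basis of $(\varphi^*\frakM)_j$, the matrix of $\tau$ is
congruent to $1$ modulo $z$.
\item[(K4)] If the representation is crystalline, then in every basis of
$\frakM_j$ the matrix of $\tau$ differs from $1$ by entries of valuation at least
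$e^*-e+1$.
\end{enumerate}

For (K1) and (K2), see \cite{kisin}. Before reduction, Frobenius has elementary
divisors $\mu_\sigma$ at $u=\sigma(\pi)$, so its minors of size $d$ are divisible
by $\prod_{\sigma\mid\kappa_j}(u-\sigma(\pi))^{\Sigma_d(\mu_\sigma)}$.

For (K3), see \cite{liu}. Before reduction, $\tau$ acts on $\varphi^*\frakM$ by a
matrix with entries in $W(\calO_{C^\flat})$, given by
$\exp(\pm\log[\epsilon_\tau]\otimes N)$. The entries of $\tau-1$ thus lie in
$\mathrm{Fil}^1$ together with all their Frobenius iterates. By
\cite[5.1.3]{fontaine} they are divisible by $[\epsilon_\tau]-1$.

Statement (K4) is the divisibility of $\tau-1$ by
$u\,\varphi^{-1}([\epsilon_\tau]-1)$, proved in \cite[Cor.~5.10]{gls}; see also
\cite{bartlett}. It holds for arbitrary $e$.

\subsection{A test representation}

From now on $e\geq2$. We fix $F$ and set
\[
a_j^\sharp=a_j+p(e-1)\rho=\eta_j+e\rho+(p-1)(e-1)\rho.
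\]
The gaps of $a_j^\sharp$ lie in $[ep-p+1,\,ep]$.

\begin{lemma}
\label{lem:rankone}
Let $\chi$ be a character and let $(\ell_j)$ be a basis of $M(\chi)$ with
$\varphi(\ell_{j-1})\in\F^\times u^{-m_j}\ell_j$. Define $t_j\in\Z_{(p)}$ by
$pt_{j-1}=t_j+m_j$. Then $\val(\ell_j)=-t_j$, and
$g(\ell_j)=\epsilon_g^{-t_j}\ell_j$ for all $g\in G_K$.
\end{lemma}

\begin{proof}
The first assertion is clear. The ratio between $g(\ell)$ and
$(\epsilon_g^{-t_j}\ell_j)_j$ is fixed by $\varphi$, so it lies in $\F^\times$. It
defines a character of $G_K$ of order prime to $p$ which is trivial on
$G_\infty$. Such a character is trivial.
\end{proof}

Choose characters $\chi_i$ as in the definition of a standard representation. Fix
$i<n$, and put $\chi=\chi_{i+1}\chi_i^{-1}$ and
$m_j=a^\sharp_{j,i}-a^\sharp_{j,i+1}$. The module $M(\chi_i)$ has a basis in which
Frobenius is a constant times $u^{\eta_{j,i}+e(n-i)}$. Multiplying this basis by
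$u^{(e-1)(n-i)}$ changes the exponent to $a^\sharp_{j,i}$. Hence $M(\chi)$ has a
basis $(\ell_j)$ as in Lemma \ref{lem:rankone}.

\begin{lemma}
\label{lem:class}
There exist a cocycle $\psi:G_K\to\chi$ and an element
$y\in\chi\otimes_{\F_p}k((u))^\sep$ such that $D(g)=\psi(g)-(g-1)y$ vanishes on
$G_\infty$ and, for all $j$,
\[
\val(y_j)>\val(\ell_j),\qquad\val(D(\tau)_j)=\val(z\ell_j).
\]
The class of $\psi$ is non-zero. If $i$ is Steinberg, it is the Kummer class of
$\pi$.
\end{lemma}

\begin{proof}
Put $s_j=e^*-t_j=\val(z\ell_j)$. Then $ps_{j-1}-s_j=ep-m_j\in[0,p-1]$, so
$0\leq s_j\leq1$. Since $e\geq2$, this gives $t_j\geq e^*-1>e^*/p$.

If $i$ is Steinberg, all the $s_j$ vanish. We then take $y=0$ and for $\psi$ the
Kummer cocycle of $\pi$, which is non-zero on $\tau$.

Otherwise all the $s_j$ are positive. Let $\ell=\sum_j\ell_j$ and choose $y$ with
$(\varphi-1)y=\ell$. Looking at a component of $y$ of least valuation, we find
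$\val(y_j)\geq-e^*/p>-t_j$ for all $j$. By Lemma \ref{lem:rankone}, the components
of $(g-1)\ell$ have positive valuation. So the series
\[
D(g)=\sum_{r\geq0}\varphi^r\big((g-1)\ell\big)
\]
converges and defines a continuous cocycle, which vanishes on $G_\infty$. The
cocycle $\psi(g)=(g-1)y+D(g)$ is killed by $\varphi-1$, so it takes its values in
$\chi$.

The $j$-th component of the $r$-th term of $D(\tau)$ has valuation at least
$p^rs_{j-r}$. Equality holds exactly when $t_{j-r}$ is prime to $p$, that is, when
$m_{j-r}\neq ep$. The sequence $p^rs_{j-r}$ is non-decreasing in $r$, and it
increases from $r$ to $r+1$ exactly when $m_{j-r}\neq ep$. Thus the first $r$ with
$m_{j-r}\neq ep$ gives a term of valuation $s_j$, and all the other terms have
larger valuation. So $\val(D(\tau)_j)=s_j$.

Suppose finally that $\psi(g)=(g-1)x$ with $x\in\chi$. Then $y-x$ lies in
$M(\chi)$, and in fact in $\bigoplus_j u\F[[u]]\ell_j$. By \eqref{eq:small} and
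Lemma \ref{lem:rankone} we get $\val(D(\tau)_j)>s_j$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:test}
There exists a standard representation $V$ of weight $F$ such that, for each $i$,
the class of $V_i/V_{i+2}$ is a non-zero multiple of the class of Lemma
\ref{lem:class}.
\end{lemma}

\begin{proof}
For a single block, take a twist of a symmetric power of the Kummer extension
attached to $\pi$. This works because $p>n$.

Suppose that $V_{i+1}$ has been built and that $U$ is the representation of the
block ending at $i$. No constituent of $\Hom(U,V_{i+1})$ is $\bar\varepsilon$. So
the kernel of the surjection $\Hom(U,V_{i+1})\to\Hom(\chi_i,\chi_{i+1})$ has no
$H^2$, and $\Ext^1(U,V_{i+1})\to\Ext^1(\chi_i,\chi_{i+1})$ is onto.
\end{proof}

\subsection{A lattice with a cyclic vector}

We keep the representation $V$ of Lemma \ref{lem:test}. For $x\in\Z^n$, we write
$u^x$ for the diagonal matrix with entries $u^{x_i}$. Bases are row vectors.

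\begin{prop}
\label{prop:lattice}
There are bases $v_j=(v_{j,1},\dots,v_{j,n})$ of the $M(V)_j$ with the following
properties.
\begin{enumerate}
\item One has $\varphi(v_{j-1})=v_j\,u^{a_j^\sharp}g_j$, where
$g_j\in\GL_n(\F[[u]])$ is lower triangular, and diagonal modulo $u$.
\item One has $\tau(v_j)=v_j(1+z\Theta_j)$, where $\Theta_j$ is integral. Its
reduction $\bar\Theta_j\in M_n(\bar k)$ is lower bidiagonal, and all its entries
$(i+1,i)$ are non-zero.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\frakN\subset M(V)$ be the lattice attached to the ordinary crystalline lift
of $V$. For this lift, the exponent in (K1) is $b_j=\eta_j+e\rho$. Choose bases
$w_j$ of the $\frakN_j$ whose last $d$ vectors span
$\frakN_j\cap M(V_{n-d+1})$, for every $d$. The Frobenius matrices $A_j$ are then
lower triangular.

We first compute their diagonals. By (K2), the lattice attached to the determinant
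of the lift of $V_{n-d+1}$ is generated by non-zero vectors
$x_j\in\bigwedge^d\frakN_j$. They satisfy
$\varphi(x_{j-1})\in\F[[u]]^\times u^{\Sigma_d(b_j)}x_j$. By (K1), the $u$-adic
order of $x_j$ is at least $p$ times that of $x_{j-1}$. All these orders are
therefore zero. It follows that the $i$-th diagonal entry of $A_j$ has valuation
$b_{j,i}$. After multiplying the basis vectors by units, we may assume that it
lies in $\F^\times u^{b_{j,i}}$.

For $i<l$, apply (K1) to the minor with rows $l,\dots,n$ and columns
$i,l+1,\dots,n$. It shows that the entry $(l,i)$ of $A_j$ is divisible by
$u^{b_{j,l}}$. So $A_j=u^{b_j}g'_j$ with $g'_j\in\GL_n(\F[[u]])$ lower triangular.

Put $v_j=w_ju^{(e-1)\rho}$. The first assertion holds with
$g_j=u^{-p(e-1)\rho}g'_ju^{p(e-1)\rho}$.

The matrix of $\tau$ in the basis $v_j$ is lower triangular. Its diagonal entries
are congruent to $1$ modulo $z$ by Lemma \ref{lem:rankone}. By (K4), its entry
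$(l,i)$ for $l>i$ has valuation at least
\[
e^*-e+1+(e-1)(l-i).
\]
This equals $e^*$ if $l=i+1$. It exceeds $e^*$ if $l>i+1$, because $e\geq2$.

It remains to see that the entry $(i+1,i)$ has valuation exactly $e^*$. Consider
the extension $(V_i/V_{i+2})\otimes\chi_i^{-1}$ of $1$ by $\chi$. Divide the
images of $v_{j,i}$ and $v_{j,i+1}$ by the image of $v_{j,i}$ in $M(\chi_i)$. This
gives a basis $(v'_j,\ell_j)$ of its $\varphi$-module, where $\ell_j$ is as in
Lemma \ref{lem:class} up to a constant. The entry in question has the valuation of
$(\tau-1)v'_j/\ell_j$.

After scaling $\psi$ and $y$, there is a vector $\tilde e$ of the extension which
lifts $1$ and satisfies $(g-1)\tilde e=\psi(g)$. Then $\tilde e-y$ is fixed by
$G_\infty$. So $v'_j=(\tilde e-y)_j+c_j\ell_j$ for some $c_j\in\F((u))$.

Put $Z_j=c_j\ell_j-y_j$ and $r_j=\val(Z_j)-\val(\ell_j)$. By the first assertion,
\[
\varphi(Z_{j-1})-Z_j=\varphi(v'_{j-1})-v'_j\in u\,\F[[u]]\,\varphi(\ell_{j-1}).
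\]
Hence $pr_{j-1}\geq\min(r_j+m_j,1)$ for all $j$, and so all the $r_j$ are
positive. Since $\val(y_j)>\val(\ell_j)$, we deduce that $c_j\in u\F[[u]]$.
Consequently
\[
(\tau-1)v'_j=D(\tau)_j+(\tau-1)(c_j\ell_j)
\]
has the valuation of $z\ell_j$, as required.
\end{proof}

\subsection{Transversality}

For $Y\in\GL_n(\F((u)))$, let $m_d(Y)$ be the least valuation of a minor of size
$d$. Let $m'_d(Y)$ be the least valuation of such a minor taken from the last $d$
rows. Let $\Iw\subset\GL_n(\F[[u]])$ be the group of matrices that are upper
triangular modulo $u$.

\begin{lemma}
\label{lem:transverse}
Assume that the matrix of $\tau$ in the basis $v_jY$ is congruent to $1$ modulo
$z$. Then $m'_d(JY)=m_d(Y)$ for all $J\in\Iw$ and all $d$.
\end{lemma}

\begin{proof}
Write $Y=K_1u^\delta K_2$ with $K_1,K_2\in\GL_n(\F[[u]])$. By \eqref{eq:small},
the matrix of $\tau$ in the basis $v_jK_1$ is $1+z\Theta'$, where $\Theta'$ is
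integral with reduction $\bar K_1^{-1}\bar\Theta_j\bar K_1$. For the same reason,
the matrix of $\tau$ in the basis $v_jK_1u^\delta$ is congruent to $1$ modulo $z$.
So $u^{\delta_i-\delta_l}\Theta'_{li}$ is integral for $l\neq i$, and $\Theta'_{li}$
reduces to $0$ when $\delta_l>\delta_i$.

Let $E_s\subset\bar k^n$ be the span of the columns of $\bar K_1$ whose index $i$
satisfies $\delta_i\leq s$. We have just shown that each $E_s$ is stable under
$\bar\Theta_j$. Refine $(E_s)$ to a complete stable flag, and let $E$ be its member
of dimension $d$. The line $\bigwedge^dE$ then lies in the image of the reduction
modulo $u$ of $u^{-m_d(Y)}\bigwedge^dY$.

Let $e_1,\dots,e_n$ be the standard basis of $\bar k^n$. By Proposition
\ref{prop:lattice}, the vectors $e_1,\bar\Theta_je_1,\dots,\bar\Theta_j^{r-1}e_1$
span $\langle e_1,\dots,e_r\rangle$ for every $r$. So $e_1$ is a cyclic vector for
$\bar k^n$, hence for $\bar k^n/E$. Its first $n-d$ iterates therefore form a basis
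of this quotient. In other words
\[
E\cap\langle e_1,\dots,e_{n-d}\rangle=0.
\]
The same holds for $\bar JE$, since $\bar J$ is upper triangular. Thus the
Pl\"ucker coordinate of $\bar JE$ on the last $d$ rows is non-zero, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of (b) $\Rightarrow$ (c) in Theorem \ref{theo:main}]
Assume $\calX^F\subset\calX^\mu$. By Lemma \ref{lem:standard}, $V$ has a
semi-stable lift of type $\mu$. Let $\frakM\subset M(V)$ be the corresponding
lattice. The group $\GL_n(\F((u)))$ is the union of the cells
$\Iw\,u^\zeta\,\GL_n(\F[[u]])$. So $\frakM_j$ has a basis $v_jJ_ju^{\zeta_j}$ with
$J_j\in\Iw$ and $\zeta_j\in\Z^n$.

Let $A_j$ now denote the Frobenius matrix of $\frakM$ in these bases. Then
$(\varphi^*\frakM)_j$ has the basis $v_jY_j$, where
\begin{equation}
\label{eq:Y}
Y_j=J_j\,u^{\zeta_j}A_j=u^{a_j^\sharp}\,g_j\,\varphi(J_{j-1})\,u^{p\zeta_{j-1}}.
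\end{equation}
We estimate $m_d(Y_j)$ from each of these two expressions.

By (K3), Lemma \ref{lem:transverse} applies to $Y_j$. With (K1), it gives
\[
m_d(Y_j)=m'_d(u^{\zeta_j}A_j)\geq\Sigma_d(\zeta_j)+\Sigma_d(\nu_j+e\rho).
\]

Next, $g_j\varphi(J_{j-1})$ lies in $\Iw$. So it is a product $UL$ in
$\GL_n(\F[[u]])$, with $U$ upper unipotent and $L$ lower triangular. As
$a_j^\sharp$ is dominant, $u^{a_j^\sharp}Uu^{-a_j^\sharp}$ belongs to
$\GL_n(\F[[u]])$. Thus $Y_j$ has the same elementary divisors as
$u^{a_j^\sharp}Lu^{p\zeta_{j-1}}$. The principal minors of this triangular matrix
give
\[
m_d(Y_j)\leq\Sigma_d\big((a_j^\sharp+p\zeta_{j-1})^+\big).
\]

Both estimates are equalities for $d=n$. Together they say that
\[
(a_j^\sharp+p\zeta_{j-1})^+-\zeta_j\leq\nu_j+e\rho.
\]
With $\xi_j=-\zeta_j-(e-1)\rho$, this is exactly \eqref{eq:system}.
\end{proof}

\section{Construction of lifts}
\label{sec:lifts}

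This section proves (a) $\Rightarrow$ (b). It combines known results in the manner
of \cite{gg} and \cite{eg14}, and does not use the assumption $e\geq2$. Since
$\calX^\mu$ is closed, it is enough to show that a standard representation $V$ of
weight $F\in\JH(\nu)$ has a semi-stable lift of type $\mu$.

\subsection{Globalization}

The ordinary crystalline lift of $V$ is potentially diagonalizable, and
$p\nmid2n$. By \cite[Cor.~A.7]{eg14}, there exist a CM field $L$ and a conjugate
self-dual automorphic representation $\bar r:G_L\to\GL_n(\bar\F_p)$ with the
following properties. It satisfies the Taylor--Wiles hypotheses, and in particular
it is irreducible. Every place $v\mid p$ of $L^+$ splits in $L$, and has completion
$K$. Finally, $\bar r$ restricts to $V$ at one of the two places above each such
$v$.

By \cite[Thm.~4.4.1]{blggt}, in the form given in \cite[Thm.~A.4.1]{blgg},
$\bar r$ has an automorphic lift which, at these places, lies on the same component
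as the ordinary crystalline lift of $V$. This lift is thus ordinary and
crystalline, with the same Hodge type.

Consider algebraic modular forms on the associated definite unitary group. Take the
level maximal at $p$ and sufficiently small. For an
$\calO[\prod_{v\mid p}\GL_n(\calO_K)]$-module $M$, let $S(M)$ be the space of forms
with values in $M$, localized at the maximal ideal of the Hecke algebra defined by
$\bar r$. The functor $S$ is exact, and it preserves $\calO$-flatness.

\begin{lemma}
\label{lem:modular}
One has $S(\bigotimes_{v\mid p}F)\neq0$.
\end{lemma}

\begin{proof}
This is the argument of \cite[\S6.1]{gg}. Let $M$ be the reduction of the dual Weyl
lattice whose weight is that of the automorphic lift. It contains
$\bigotimes_vF$. Consider the normalized spherical Hecke operator attached to the
element $\pi^\rho$ at each $v$. By ordinarity, it has a non-zero eigenvalue on
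$S(M)$. The normalized action of $\pi^\rho$ on $M$ is the projection onto an
extremal weight line, and this line lies in $\bigotimes_vF$. So the operator maps
$S(M)$ into $S(\bigotimes_vF)$.
\end{proof}

\subsection{Change of weight and level}

Let $M_\mu$ be a $\GL_n(\calO_K)$-stable lattice in the tensor product of
$\Ind_{B(k)}^{G(k)}1$ with the algebraic representations of highest weights
$\mu_\sigma-\rho$. The modules
$\bigotimes_{\sigma\mid\kappa_j}H^0(\mu_\sigma-\rho)$ and $H^0(\nu_j)$ have the
same set of weights. So the Jordan--H\"older factors of the reduction of $M_\mu$
are the elements of $\JH(\nu)$, and $F$ is one of them.

By Lemma \ref{lem:modular} and exactness, $S(\bigotimes_vM_\mu)$ is a non-zero flat
$\calO$-module. It therefore gives an automorphic representation which lifts
$\bar r$, has weights $\mu_\sigma-\rho$, and has Iwahori-fixed vectors above $p$. By
local-global compatibility at $p$ \cite{caraiani}, its Galois representation is
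semi-stable of type $\mu$ at the chosen places. Its restriction to $G_K$ is the
required lift of $V$. This completes the proof of Theorem \ref{theo:main}. \qed

\section{Complements}

\subsection{A lifting criterion}

Since $\calX^\mu$ is a union of components, Theorem \ref{theo:main} has the
following consequence.

\begin{cor}
\label{cor:criterion}
Assume $e\geq2$. Let $\mu$ be a regular Hodge type such that $h(\nu_j)\leq p-n$ for
all $j$, and such that the gaps of some $\nu_j$ are at least $2n$. Then
\[
\calX^\mu=\bigcup_{F\in\JH(\nu)}\calX^F,
\]
and $\JH(\nu)$ is the set of Serre weights for which \eqref{eq:system} has a
solution. In other words, a representation $G_K\to\GL_n(\bar\F_p)$ has a
semi-stable lift of type $\mu$ if and only if it lies on $\calX^F$ for one of these
weights.
\end{cor}

\noindent
{\it Remark.} The hypothesis puts no upper bound on $e$, since the embeddings with
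$\mu_\sigma=\rho$ do not contribute to $\nu$. The list of components depends only on
$k$ and $\nu$. It is the same for all ramified fields with residue field $k$. For an
arbitrary regular type, the same is true of the components whose label is generic
at one embedding.

\subsection{An example in minimal weight}

The two bounds of Theorem \ref{theo:main} can agree when neither (H1) nor (H2)
holds. Take $n=3$, $p\geq5$ and $K\neq\Q_p$ totally ramified, with
$\mu_\sigma=(2,1,0)$ for all $\sigma$. Then $\nu=0$.

Let $F$ be bounded by $\nu$. By Lemma \ref{lem:gamma}, we have $a=p(\rho-\gamma)+x$
with $\gamma$ dominant, $h(\gamma)\leq2$ and $x^+\leq\gamma$. Adding a constant
vector to $\gamma$ and $x$ does not change $F$, so we may take $\gamma_3=0$. The gaps
of $a$ lie in $[1,p]$. This leaves only $\gamma=(0,0,0)$, $(1,0,0)$, $(1,1,0)$ and
$(2,1,0)$, and it forces $x=\gamma$. Hence $\eta=(p-1)(\rho-\gamma)$.

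Each of these four Serre weights has a non-zero vector fixed by $B(k)$, so it lies in
$\JH(0)$. Therefore $\calX^\mu$ has exactly four components, whatever the value of
$e\geq2$. Their labels are
\[
(0,0,0),\qquad(p-1,0,0),\qquad(p-1,p-1,0),\qquad(2p-2,p-1,0).
\]

\subsection{What is left open}

For $p\geq2n-2$, Theorem \ref{theo:main} and Proposition \ref{prop:homQ} give, for
every regular $\mu$ and every $F$,
\[
\Hom(P(F),I(\nu))\neq0\ \Longrightarrow\ \calX^F\subset\calX^\mu\
\Longrightarrow\ \Hom(Q(F),I(\nu))\neq0,
\]
where $P(F)$ is the projective cover of $F$. If the two outer conditions are always
equivalent, then (H1) and (H2) can be dropped for these primes. This is a question
about the finite group $\GL_n(k)$ alone, and we have not settled it.

When $e=1$, the valuation estimate in the proof of Proposition \ref{prop:lattice} no
longer makes $\bar\Theta_j$ bidiagonal. One would then have to control the
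extensions between non-adjacent characters in order to obtain transversality.

\end{document}
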